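\documentclass[11pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\iVol}{\underline{\rm Vol}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\oct}{{\rm oct}}
\newcommand{\tet}{{\rm tet}}
\newcommand{\inj}{{\rm inj}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ttr}{\tau_\triangle}
\newcommand{\Mf}{\overline M_f}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}

\title{Uniform volume bounds for end-periodic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

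\begin{abstract}
Field, Kim, Leininger, and Loving bounded the infimal volume of the compactified mapping torus of an irreducible, end-periodic homeomorphism in terms of its translation length on the pants graph. We enlarge the pants graph to a graph of triangulations and obtain an upper bound that is never worse than theirs, is sometimes better by an arbitrarily large factor, and is always within a universal factor of the volume. We also show that no such uniform estimate holds for the pants graph itself, so the constant in the lower bound of Field, Kent, Leininger, and Loving cannot be made universal.
\end{abstract}

\maketitle

\section{Introduction}

A depth-one foliation of a $3$--manifold is assembled from compactified mapping tori $\Mf$ of end-periodic homeomorphisms $f\colon S\to S$. Here, and throughout, $S$ is an oriented surface with finitely many ends, each accumulated by genus. The aim of this paper is to read off the volume of $\Mf$ from the combinatorics of $f$, with an error that depends on neither $S$ nor $f$.

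The model for such a statement is Brock's theorem \cite{Brock} that the volume of a pseudo-Anosov mapping torus is comparable to the translation length of the monodromy on the pants graph, with constants depending on the fiber. Agol \cite{Agol} found the sharp constant in the upper bound. For irreducible, end-periodic $f$, Field, Kim, Leininger, and Loving \cite{FKLL} proved
\begin{equation}\label{E:old}
\iVol(\Mf)\le V_\oct\,\tau(f),
\end{equation}
where $\iVol$ is the infimal volume of a convex hyperbolic metric, $\tau(f)$ is the asymptotic translation length on the pants graph $\mathcal P(S)$, and $V_\oct$ is the volume of the regular ideal octahedron. For strongly irreducible $f$, Field, Kent, Leininger, and Loving \cite{FKLL2} then proved
\begin{equation}\label{E:old lower}
C\,\tau(f)\le \iVol(\Mf),
\end{equation}
where $C>0$ depends on the \emph{capacity} of $f$, that is, on the topological complexities of $\partial\Mf$ and of a smallest core for $f$.

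We work with a larger graph, whose vertices are \emph{pinched triangulations}: one pinches a multicurve in $S$ and triangulates the result. Its edges are Pachner moves, pinches of a single curve, and elementary moves on pants (Definition~\ref{D:graph}). Write $\ttr(f)$ for the asymptotic translation length of $f$ on this graph. Our first theorem strengthens \eqref{E:old}, and shows that the stronger bound is optimal up to a universal factor for every $f$.

\begin{theorem}\label{T:main}
There is a universal constant $K$ such that, for every $S$ and every irreducible, end-periodic homeomorphism $f\colon S\to S$,
\[ \tfrac1K\,\ttr(f)\ \le\ \iVol(\Mf)\ \le\ \ttr(f)\ \le\ V_\oct\,\tau(f).\]
\end{theorem}

In contrast with \eqref{E:old lower}, the lower bound involves neither capacity nor strong irreducibility. Our second theorem shows that the gain over \eqref{E:old} is unbounded, already on the two-ended \emph{ladder surface}.

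\begin{theorem}\label{T:gap}
There are a constant $K$ and, for all large $m$, strongly irreducible, end-periodic homeomorphisms $f_m$ of the ladder surface with
\[ \ttr(f_m)\le Km \qquad\text{and}\qquad \tau(f_m)\ge \tfrac1K\, m\log m .\]
\end{theorem}

Together, the two theorems show that a uniform estimate requires a change of graph.

\begin{corollary}\label{C:no uniform}
The infimum of $\iVol(\Mf)/\tau(f)$ over strongly irreducible, end-periodic homeomorphisms of the ladder surface is $0$. In particular, \eqref{E:old lower} does not hold with a universal constant.
\end{corollary}

\subsection*{Outline of the paper}
Section~\ref{S:prelim} introduces pinched triangulations and proves the last inequality of Theorem~\ref{T:main}. The middle inequality is proved in Section~\ref{S:upper}. In Section~\ref{S:lower} we deduce the first from Proposition~\ref{P:key}, a statement about finite-type surfaces whose constant is independent of the genus. We prove that proposition in Section~\ref{S:key}, using renormalized volume to find a short path in an $L^1$ metric on Teichm\"uller space. Section~\ref{S:examples} proves Theorem~\ref{T:gap} by a counting argument.

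\subsection{Related and future work}
Our graph combines the hexagon decomposition graph of G\"ultepe and Parlier \cite{GP} (see also \cite{Abadie}) with the Pachner graphs that Lackenby and Purcell \cite{LP} use to estimate triangulation complexity up to genus-dependent constants. Aougab, Taylor, and Webb \cite{ATW} made Brock's constants effective. For explicit Weil--Petersson upper bounds on volume, see \cite{BB,Rudd}.

The closest precedent for Section~\ref{S:L1} is the work of Bridgeman, Brock, and Bromberg \cite{BBB2}. They bound Weil--Petersson distance by renormalized volume, again with genus-dependent constants, and the idea of opening a node to decrease the volume is theirs. Passing from their $L^2$ metric to the $L^1$ metric is what removes the genus. Section~\ref{S:count} combines the encoding method of Sleator, Tarjan, and Thurston \cite{STT}, applied to moduli space in \cite{RT}, with the scarcity of pants decompositions exploited by Guth, Parlier, and Young \cite{GPY}.

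We have not computed the constant in Theorem~\ref{T:main}, and we do not know the optimal dependence of \eqref{E:old lower} on the capacity.

\section{Preliminaries}\label{S:prelim}

The letter $K$ denotes a universal constant, which may change from line to line. We write $V_\tet$ for the volume of the regular ideal tetrahedron, and $D_R$ for the product of the Dehn twists in the components of a multicurve $R$.

\subsection{End-periodic homeomorphisms and their mapping tori}
We follow the terminology of \cite{FKLL}. Each end of $S$ is attracting or repelling for an end-periodic $f$. Let $U_+$ and $U_-$ be unions of nesting neighborhoods of the ends of the two kinds, and let $\mathcal U_\pm=\bigcup_k f^k(U_\pm)$. A curve is \emph{reducing} if its orbit contains curves in both $U_-$ and $U_+$. The map $f$ is \emph{irreducible} if it has no periodic curve, no reducing curve, and no periodic line joining a repelling end to an attracting end. It is \emph{strongly irreducible} if moreover it has no periodic line at all. The manifold $\Mf$ is the quotient of
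\[\widetilde M_\infty=(S\times\mathbb R)\cup(\mathcal U_+\times\{\infty\})\cup(\mathcal U_-\times\{-\infty\})\]
by $F(x,t)=(f(x),t-1)$. If $f$ is irreducible, then $\Mf$ is compact, irreducible, and atoroidal, its boundary is incompressible, and no boundary curve of an essential annulus lifts to a closed curve in $\widetilde M_\infty$ \cite[Section 3]{FKLL}.

For a compact, irreducible $3$--manifold $W$ with empty or toral boundary, let $\Vol(W)$ be the total volume of its hyperbolic JSJ pieces. This is multiplicative under covers and does not increase under Dehn filling \cite{Thurston,Soma}. Storm \cite{Storm} proved that $2\iVol(\Mf)=\Vol(D\Mf)$, where $D\Mf$ is the double. In particular, $\iVol(\overline M_{f^N})=N\iVol(\Mf)$.

\begin{lemma}\label{L:boundary}
If $f$ is irreducible, then $|\chi(\partial\Mf)|\le\iVol(\Mf)$.
\end{lemma}

\begin{proof}
Suppose the characteristic submanifold of $\Mf$ contains an $I$--bundle of negative Euler characteristic. None of its frontier annuli lifts to $\widetilde M_\infty$, so its preimage in $\overline M_{f^N}$ has boundedly many components and frontier annuli as $N\to\infty$. For large $N$, the base of some component therefore contains a one-holed torus with nonperipheral boundary. Over this boundary lies an essential annulus whose boundary curves are null-homologous, and hence lift. This contradicts the irreducibility of $f^N$.

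Thus the acylindrical pieces carry all of the Euler characteristic. Their doubles are the hyperbolic pieces of $D\Mf$, so Miyamoto's bound for manifolds with geodesic boundary \cite{Miyamoto} gives $\iVol(\Mf)\ge\frac12V_\oct|\chi(\partial\Mf)|$.
\end{proof}

\subsection{Graphs associated to surfaces}
As in \cite{FKLL}, an edge of $\mathcal P(S)$ has length $1$ or $2$ according as the move takes place in a one-holed torus or a four-holed sphere, and $\tau(f)=\inf_P\liminf_N d(P,f^NP)/N$.

Let $Y$ be either $S$ or an oriented finite-type surface with $\chi(Y)<0$. A \emph{pinched triangulation} of $Y$ consists of a locally finite family $Q$ of disjoint, homotopically nontrivial simple closed curves, and a triangulation of the surface obtained by filling in the punctures of $Y-Q$. The added points, called \emph{tips}, must be vertices, and there may be other vertices. Loops, multiple edges, and self-folded triangles are allowed. We work up to isotopy, compactly supported if $Y=S$, during which edges may rotate about each tip. In particular, twisting in a curve of $Q$ has no effect.

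\begin{definition}\label{D:graph}
The \emph{pinched triangulation graph} has an edge for each of the following moves.
\begin{enumerate}
\item A \emph{flip} exchanges the diagonals of a quadrilateral. It has length $V_\tet$.
\item An \emph{insertion} subdivides a triangle into three. It has length $V_\tet$.
\item A \emph{pinch} applies to an annulus made of two triangles. It adds the core to $Q$ and cones the two boundary loops to the two new tips. It has length $2V_\tet$.
\item An \emph{elementary move} is the usual move on a curve of $Q$, where the adjacent components of $Y-Q$, both before and after, are pairs of pants triangulated by their three seams. It has length $V_\oct$ in a one-holed torus and $2V_\oct$ in a four-holed sphere.
\end{enumerate}
We write $d$ for the path metric, which is infinite between components, and set
\[\ttr(f)=\inf_{T,\ N\ge1}\frac{d(T,f^NT)}{N}.\]
\end{definition}

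The triangle inequality gives $\ttr(f^N)=N\ttr(f)$.

\begin{lemma}\label{L:pants}
$\ttr(f)\le V_\oct\,\tau(f)$.
\end{lemma}

\begin{proof}
Choose a hyperbolic metric on $S$ for which $f$ is an isometry near the ends. For a pants decomposition $P$, let $T_P$ consist of its geodesic curves and seams. Then $f^NT_P$ and $T_{f^NP}$ differ by a compactly supported isotopy, and $P\mapsto T_P$ multiplies the length of each edge by $V_\oct$.
\end{proof}

\subsection{Admissible graphs}
Call a locally finite graph $\Gamma\subset Y$ \emph{admissible} if no component lies in a disk, and every complementary region has finitely many sides and cyclic image in $\pi_1Y$. The regions are then $\pi_1$--injective, so they are disks, once-punctured disks, and annuli. Define $T(\Gamma)$ by pinching the core of each annulus, coning each disk to a new vertex, and coning each punctured disk to its tip.

\begin{lemma}\label{L:linear}
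Let $\Gamma\subset\Gamma'$ be admissible, with $\Gamma'$ obtained by subdividing and adding edges. Let $k$ be the number of new edges plus the total number of sides of the regions of $\Gamma$ that are altered. Then $d(T(\Gamma),T(\Gamma'))\le Kk$.
\end{lemma}

\begin{proof}
We first show that a triangulated disk with $k$ triangles, and at most one tip in its interior, can be changed into the cone on its boundary in $Kk$ moves. Let $v$ be the tip, or else a newly inserted vertex. As long as some interior edge missing $v$ is opposite a corner at $v$, flip it. Each flip reduces the number of edges missing $v$. When none is possible, connectivity shows that every interior edge meets $v$. Next flip edges at each other interior vertex $w$ until $w$ has valence one. Each of these flips creates a loop at $v$, so there are at most $Kk$ in all. Two more flips and an inverse insertion now delete $w$, and every interior edge still meets $v$. Once $v$ is the only interior vertex there are no interior loops, and we have the cone.

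Similarly, $Kk$ moves change a triangulated annulus with $k$ triangles into the pinched and coned one. Cut it along a simple edge path joining its boundary components, subdivided to have at least three edges, and let $e$ be an edge of the path other than the first or last. By the disk case and its reverse, we can retriangulate so that the two copies of $e$ are opposite sides of a quadrilateral made of two triangles. Pinch this, and apply the disk case twice.

Now start from $T(\Gamma')$ and reverse the annulus case to unpinch its annuli inside the altered regions of $\Gamma$. Then apply the appropriate case to each altered region. The vertices subdividing edges of $\Gamma$ now have valence four, and each is removed in two moves.
\end{proof}

We will compare two admissible graphs by applying the lemma to each of them and their union.

\begin{corollary}\label{C:twist}
Let $R$ be a finite multicurve transverse to an admissible graph $\Gamma$, and let $k$ be $|R\cap\Gamma|$ plus the number of components of $R$ plus the total number of sides of the regions meeting $R$. Then $d(T(\Gamma),D_R^MT(\Gamma))\le Kk$ for every integer $M$.
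\end{corollary}

\begin{proof}
Add to $\Gamma$ the boundary of a thin neighborhood of $R$, and erase the part of $\Gamma$ inside it. The resulting pinched triangulation is within $Kk$ of $T(\Gamma)$ and is fixed by $D_R$.
\end{proof}

\section{A cycle from a path of pinched triangulations}\label{S:upper}

Applied to the powers of $f$, the next proposition gives the middle inequality of Theorem~\ref{T:main}.

\begin{proposition}\label{P:upper}
If $f$ is irreducible, then $\iVol(\Mf)\le d(T,f^{-1}T)$ for every pinched triangulation $T$.
\end{proposition}

\subsection{Decomposing the double}
We extend the block decompositions of \cite{Agol,FKLL}. Given a path $T=T_0,\dots,T_n=f^{-1}T$, place the $T_j$ on successive fibers of the mapping torus, inserting isotopies where needed. Between consecutive fibers, extend vertically all curves and cells not changed by the move. Near the ends this structure is invariant under the suspension flow, so it extends to $\Mf$ and then to $D\Mf$.

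The pinched curves sweep out disjoint, possibly degenerate, annuli in $D\Mf$, since a torus would come from a periodic or reducing curve. Let $W$ be the exterior of these annuli. Their cores are homotopically nontrivial, so $W$ is irreducible, and $2\iVol(\Mf)\le\Vol(W)$.

In $W$, the vertices other than tips sweep out arcs and circles, which we call \emph{strands}. The edges sweep out \emph{walls}, and the triangles sweep out \emph{prisms}. What remains is two copies of a polyhedral piece for each move, with its vertices on strands or on $\partial W$. The piece is a tetrahedron for a flip or an insertion. For a pinch it is the cone on two triangles, hence two tetrahedra. For an elementary move it is a pants block, which is made of one octahedron for a one-holed torus and two for a four-holed sphere \cite[Lemma 2.3]{Agol}. In the torus case we layer one \emph{extra} tetrahedron on each boundary pair of pants, to pass from the faces of the octahedron to the triangulation by seams.

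\subsection{The volume cocycle}
The JSJ tori cut $\widetilde W$ into \emph{chambers}, which are the vertices of a tree. Identify the interior of each hyperbolic chamber $H$ with $\HH^3$, so that its boundary planes correspond to parabolic points. Let $\mathcal X$ be the set of families $p=(p_H\in\partial_\infty H)_H$ for which there is a vertex or end $\omega$ of the tree such that, for all $H\ne\omega$, $p_H$ is the parabolic point facing $\omega$. Each element of $\pi_1W$ fixes a point of $\mathcal X$. Each JSJ plane and each component of $\partial\widetilde W$ determines a point of $\mathcal X$, namely the family facing it. Using signed volumes of ideal tetrahedra, set
\[\vol(p^0,\dots,p^3)=\sum_H\vol(p^0_H,\dots,p^3_H).\]
At most one chamber sees four distinct points, so this is an invariant cocycle bounded by $V_\tet$.

Consider equivariant maps from $\widetilde W$ to the full simplex on $\mathcal X$ sending each boundary component to its point. Any two are linearly homotopic, so the pullback of $\vol$ has a well-defined value on $[W,\partial W]$. This value is $\Vol(W)$. To see this, use a triangulation containing the JSJ tori, send the vertices on each plane to its point, and send any other vertex to a family whose $\omega$ is its own chamber. Seifert pieces then contribute nothing, and each hyperbolic piece contributes the volume of a straightened ideal fundamental cycle.

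\begin{proof}[Proof of Proposition~\ref{P:upper}]
Equivariantly send each lifted strand to a point of $\mathcal X$ fixed by its stabilizer. Extend over walls, prisms, and polyhedra, mapping each into the simplex spanned by the images of its vertices. Walls and prisms land in the $2$--skeleton, so $\Vol(W)$ is the sum of the contributions of the pieces. It suffices to bound each contribution by the length of the move, and only blocks need an argument.

The group $G$ of a block is a nonabelian free subgroup of $\pi_1W$. We claim that it fixes a chamber. The pinched curves on the block are peripheral in $W$, so they are elliptic on the tree. Recall that a product of two elliptics with disjoint fixed sets is hyperbolic. In the torus case $G=\langle a,b\rangle$ with $a$, $b$, and $a\cdot ba^{-1}b^{-1}$ elliptic, which forces the fixed sets of $a$ and $b$ to meet. In the sphere case $G=\langle a,b,c\rangle$ with $a,b,c,ab,bc,abc$ elliptic. The fixed set of $b$ meets those of $a$ and $c$. If the latter two were disjoint, then $b$ would fix the bridge between them, and $(ab)c$ would be hyperbolic. So the three subtrees meet pairwise, and hence have a common vertex.

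Let $H_0$ be a chamber fixed by $G$. No nontrivial element preserves two boundary planes of a hyperbolic chamber. So no hyperbolic chamber lies between $H_0$ and a vertex of the lifted block, and only $H_0$ can contribute. If $H_0$ is hyperbolic, the pinched curves act on it as parabolics fixing the corresponding vertices. The pants groups are then Fuchsian, so the extra tetrahedra are flat.

Finally, divide each octahedron into four tetrahedra around a diagonal. If they do not all have positive volume, their total is at most $3V_\tet<V_\oct$. Otherwise their angles $\theta_i$ along the diagonal sum to $2\pi$. By concavity of the Lobachevsky function $\Lambda$ on $[0,\pi/2]$, their total is then at most $\sum2\Lambda(\theta_i/2)\le8\Lambda(\pi/4)=V_\oct$.
\end{proof}

\section{A path from a hyperbolic structure}\label{S:lower}

\subsection{A finite-type estimate}
Let $\widehat\Sigma$ be a finite-type surface of positive genus with at least two punctures, and let $\Sigma\subset\widehat\Sigma$ be a compact core. Let $\OO$ be the closed orbifold obtained by filling each puncture with a cone point of order $3$. It has a cyclic $3$--fold manifold cover, which lets us use results about closed surfaces; compare \cite{BB}.

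Consider the following data:
\begin{itemize}
\item conformal structures $X_0,X_1$ on $\OO$, and piecewise smooth admissible graphs $\Gamma_0,\Gamma_1\subset\widehat\Sigma$;
\item a locally Lipschitz, $\pi_1$--injective map $h\colon\widehat\Sigma\times[0,1]\to M$ to a complete hyperbolic $3$--manifold, with $h_t(x)$ independent of $t$ for $x\notin\Sigma$;
\item a compactly supported smooth function $\theta\colon\widehat\Sigma\to[0,1]$ equal to $1$ on $\Sigma$.
\end{itemize}

\begin{proposition}\label{P:key}
Suppose that, for $i=0,1$, each of the following is at most $n$: the number $|\chi(\Sigma)|$; the number of edges of $\Gamma_i$; the length of $\Gamma_i$ in the hyperbolic metric of $X_i$; the volume $\int|\Jac h|$; and the $X_i$--energy $\int_{{\rm supp}\,\theta}(|dh_i|^2+|d\theta|^2)$. Then $d(T(\Gamma_0),T(\Gamma_1))\le Kn$.
\end{proposition}

The proof also yields the following.

\begin{lemma}\label{L:net}
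Every closed hyperbolic surface $Z$ contains an admissible graph with at most $K|\chi(Z)|$ edges, each a geodesic segment of length at most $1$.
\end{lemma}

\subsection{Application of Proposition~\ref{P:key}}
We postpone both proofs to the next section and finish the main theorem. We will use that the nearest point retraction from a simply connected component of a domain of discontinuity, with its hyperbolic metric, to the convex hull is $2$--Lipschitz \cite{EMM}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:pants} and Proposition~\ref{P:upper}, only the first inequality remains. Passing to a power, assume that $f$ fixes every end. Lift a smooth structure from $\partial\Mf$ to the ends of $S$, extend it, and make $f$ smooth by a compactly supported isotopy. Choose a convex cocompact structure $M$ on the interior of $\Mf$ whose convex core has volume $v\le2\iVol(\Mf)$. Identify $\Mf$ with the union of $M$ and its conformal boundary. Let $r\colon\widetilde M_\infty\to M$ be the covering map followed by the retraction to the convex core. By Lemma~\ref{L:boundary}, $|\chi(\partial\Mf)|\le v$.

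Choose small nesting neighborhoods, each bounded by one smooth curve, with $f^{\pm1}(\overline U_\pm)\subset U_\pm$. Put
\[Y=S-(U_+\cup U_-),\qquad \Sigma=S-(U_+\cup f^{-N}U_-).\]
Let $\widehat\Sigma\subset S$ be the union of $\Sigma$ with thin open collars, independent of $N$ up to translation by powers of $f$. Let $\theta$ fall from $1$ to $0$ across the inner halves of the collars. We will construct data for Proposition~\ref{P:key} with $n=KNv+O(1)$, where $O(1)$ is bounded independently of $N$. Certainly $|\chi(\Sigma)|\le n$.

\emph{The conformal structures.} Let $m_0$ be a metric on $S$ that agrees on $U_\pm$ with the lift of the hyperbolic metric of the conformal boundary, and let $m_1=(f^N)^*m_0$. These agree off $\Sigma$. Define $X_i$ by $m_i$ on ${\rm supp}\,\theta$, and make the outer half-collars into punctured disks in a fixed way.

\emph{The graphs.} Lift the graph given by Lemma~\ref{L:net} from $\partial\Mf$ to $\overline U_\pm$, assuming it transverse to $\partial U_\pm$. Add the edges of a fixed triangulation of $Y$ and the curves $f^{\pm kN}(\partial U_\pm)$, $k\ge0$. The result $\Gamma$ is admissible, and $\Gamma$ and $f^{-N}\Gamma$ contain $\partial\Sigma$ and agree off $\Sigma$. Let $\Gamma_0$ and $\Gamma_1$ be their intersections with $\Sigma$.

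Each $\Gamma_i$ has at most $n$ edges and $m_i$--length at most $n$. Apart from a portion of length $O(1)$, every point of $\Gamma_i$ has a locally hyperbolic unit $m_i$--ball contained in $\Sigma$. At such points the Schwarz lemma bounds the hyperbolic metric of $X_i$ by $Km_i$. On the remaining portion it gives the bound $O(1)m_i$. So the length hypothesis holds.

\emph{The map.} Choose a smooth $\sigma\colon S\to[-\infty,\infty]$ that is $\pm\infty$ on $\overline U_\pm$, satisfies $\pm\sigma\ge0$ on $f^{\mp1}U_\pm$, and vanishes elsewhere. Then $\sigma\circ f\ge\sigma$, so the sections
\[s_k(x)=(x,\sigma(f^kx)+k)=F^{-k}s_0f^k(x)\]
of $\widetilde M_\infty$ increase with $k$. Take a monotone vertical homotopy from $s_0$ to $s_1$. Concatenate its translates to get a homotopy from $s_0$ to $s_N$, which is stationary off $\Sigma$, and compose with $r$ to obtain $h$. The open region between $s_0$ and $s_1$ embeds in $\Mf$, so $\int|\Jac h|\le Nv$. The map $h_0=rs_0$ is $2$--Lipschitz for $m_0$ off $Y$, and $h_1=h_0f^N$. This gives the energy bounds.

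Proposition~\ref{P:key} now joins $T(\Gamma_0)$ to $T(\Gamma_1)$ by a path of length at most $Kn$ in $\widehat\Sigma$. As in Corollary~\ref{C:twist}, clear an annulus just outside each component of $\partial\Sigma$, in both $\Gamma$ and $f^{-N}\Gamma$. This costs at most $Kn$ and pinches the frontier of $\widehat\Sigma$, so the path can be performed in $S$. Hence
\[N\ttr(f)\le d(T(\Gamma),f^{-N}T(\Gamma))\le KNv+O(1).\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{P:key}}\label{S:key}

Let $\mathcal T$ be the Teichm\"uller space of $\OO$. For $Z\in\mathcal T$, let $V_C(Z)$ be the convex core volume of the quasi-Fuchsian orbifold determined by $Z$ and $X_1$. Define the norm of a tangent vector at $Z$ to be $\int_Z|\mu|\,dA$, where $\mu$ is its harmonic Beltrami differential and $dA$ is hyperbolic area. Let $d_1$ be the resulting path metric. The Bergman projection has norm at most $3$ on $L^1$ \cite[Chapter III]{Kra}, so every Beltrami differential $\mu$ satisfies
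\begin{equation}\label{E:bergman}
\|[\mu]\|\le3\int_Z|\mu|\,dA.
\end{equation}
The proposition is the combination of the following three lemmas, which we prove in turn.

\begin{lemma}\label{L:A} $V_C(X_0)\le Kn$.\end{lemma}
\begin{lemma}\label{L:B} $d_1(X_0,X_1)\le K(V_C(X_0)+|\chi(\Sigma)|)$.\end{lemma}
\begin{lemma}\label{L:C} $d(T(\Gamma_0),T(\Gamma_1))\le K(d_1(X_0,X_1)+n)$.\end{lemma}

Since $\pi_1\OO$ has no involutions, the thin part of any $Z\in\mathcal T$ consists of collars of simple geodesics and disks about cone points.

\subsection{The volume of the convex core}
We use Gromov's smoothing \cite[Section 2.4]{Gromov}. Given a smooth family $\nu$ of probability measures on $\HH^3$, define a $3$--form on the parameter space by
\[\Omega_\nu(\partial_1,\partial_2,\partial_3)=6\int\vol\ d(\nu\otimes\partial_1\nu\otimes\partial_2\nu\otimes\partial_3\nu),\]
where $\vol$ is the signed volume of a geodesic tetrahedron. This is at most $K\prod\|\partial_i\nu\|$ in the total variation norm. The form is closed, because $\vol$ is a cocycle and each $\partial_i\nu$ has total mass zero.

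Let $\lambda_y$, $y\in\HH^3$, be the family given by a fixed smooth radial bump centered at $y$. Then $\|d\lambda\|\le K$, and $\Omega_\lambda$ is an invariant form on $\HH^3$. It is the volume form: on a closed hyperbolic manifold, a linear homotopy from $\lambda$ to the barycentric coordinates of a triangulation shows that the two have the same integral.

\begin{proof}[Proof of Lemma~\ref{L:A}]
The group $\pi_1\widehat\Sigma$ acts on $\HH^3$ in two ways: freely and properly through $h_*$, and through the quasi-Fuchsian representation $\varrho$ of $\pi_1\OO$ determined by $X_0$ and $X_1$. Choose a Borel map $j\colon\HH^3\to\HH^3$ intertwining the first action with the second. On the universal cover of $\widehat\Sigma\times[0,1]$, set
\[\nu=\theta\,j_*\lambda_{\tilde h}+(1-\theta)\delta_p.\]
Here $p$ is chosen equivariantly, over each component of the preimage of $\widehat\Sigma-\Sigma$, to be a fixed point of the corresponding elliptic. Then $\Omega_\nu$ descends to $\OO\times[0,1]$. It vanishes off $\Sigma\times[0,1]$, where $\nu$ is independent of $t$, and so $|\int\Omega_\nu|\le K\int|\Jac h|\le Kn$.

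Let $h'$ be the geodesic homotopy between the nearest point retractions of $X_0$ and $X_1$ to the convex core of $\varrho$, and let $\nu'=\lambda_{\tilde h'}$. Since $h'$ has degree $\pm1$, we have $|\int\Omega_{\nu'}|=V_C(X_0)$. Stokes' theorem for the family $(1-s)\nu+s\nu'$, whose $s$--derivative has norm at most $2$, gives
\[\Big|\int\Omega_\nu-\int\Omega_{\nu'}\Big|\le K\sum_{i=0,1}\int_{X_i}\big(\|d\nu\|^2+\|d\nu'\|^2\big).\]
The terms in $\nu$ are at most $Kn$ by hypothesis. Those in $\nu'$ are at most $Kn$ because the retractions are $2$--Lipschitz.
\end{proof}

\subsection{A short path in Teichm\"uller space}\label{S:L1}
Let $\phi_Z$ be the Schwarzian derivative of the map uniformizing the component of the domain of discontinuity that covers $Z$. Its hyperbolic sup norm is at most $3/2$, by the Kraus--Nehari bound. Renormalized volume is a smooth function $V\colon\mathcal T\to\mathbb R$ satisfying
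\begin{equation}\label{E:VR}
dV(\mu)=\re\int_Z\phi_Z\mu,\qquad V_C-6\pi|\chi(\Sigma)|\le V\le V_C.
\end{equation}
For closed surfaces these facts are proved in \cite{KS,BBB1} and stated in \cite[Section 1]{BBB2}. We apply them to the $3$--fold cover and divide by $3$. In particular, $V$ is $\frac32$--Lipschitz for $d_1$.

The metric $d_1$ is incomplete, and the next lemma will keep us in the thick part of $\mathcal T$.

\begin{lemma}\label{L:open}
There is a universal $\epsilon\in(0,\frac1{24}]$ with the following property. Given $X_1$ and $E$, there are $\ell_1,\eta\in(0,1)$ such that, if $V(Z)\le E$ and $Z$ has a closed geodesic shorter than $\ell_1$, then some $Z'\in\mathcal T$ satisfies $V(Z')+\epsilon\, d_1(Z,Z')\le V(Z)-\eta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the short primitive geodesic. By Strebel's theorem \cite{Strebel}, $Z$ is obtained by gluing up the boundary of a flat cylinder, whose modulus is maximal among annuli in $\widehat\Sigma$ homotopic to $\gamma$. Varying its twist and height gives a holomorphic family $Z_\zeta$ containing $Z$, in which the cylinder is $\{0<\im w<y\}/\mathbb Z$ with $y=\im\zeta$. Let $\ell$ be the length of $\gamma$ in $Z_\zeta$.

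We consider only $y\ge y_*$, a universal constant so large that the middle of the cylinder lies in the thin collar of $\gamma$. That collar has modulus at least $\pi/\ell-K$, and the annular cover has modulus $\pi/\ell$. Thus
\begin{equation}\label{E:modulus}
y\le\pi/\ell\le y+K.
\end{equation}
A tangent vector $\dot\zeta$ is represented by the Beltrami differential equal to $i\dot\zeta/2$ on the middle band of height one and zero elsewhere. This band has hyperbolic area at most $K/y^2$ by the Schwarz lemma, so $\|\dot\zeta\|\le K|\dot\zeta|/y^2$ by \eqref{E:bergman}. Moving far up, across, and down again, we see that
\begin{equation}\label{E:diam}
\{Z_\zeta: y\ge s\}\text{ has $d_1$--diameter at most }K/s.
\end{equation}
In particular, $V_C$ is bounded on the family in terms of $E$ and $\chi(\Sigma)$.

Normalize $\gamma$ to act by $z\mapsto e^{L}z$, where $L$ is the increment of $\log z$ along one period of the lifted cylinder. In the coordinate $z=e^{L\omega}$, the torus $\mathbb C^*/\gamma$ is $\mathbb C/(\mathbb Z+u\mathbb Z)$, where $u=2\pi i/L$ is holomorphic in $\zeta$. We claim that
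\begin{equation}\label{E:u}
0\le\im u-y\le E',
\end{equation}
with $E'$ depending only on $E$ and $X_1$. The first inequality holds because the cylinder embeds in the torus in the class of $1$.

For the second, we may assume that $\im u$ is large, so that $|L|$ is small. Let $J\subset\mathbb R/(\im u)\mathbb Z$ be the image of the limit set, minus $0$ and $\infty$, under $\im\omega$. It has at most two components. Its complementary intervals give disjoint essential annuli in the annular covers of $Z_\zeta$ and $X_1$, so
\[\im u-|J|\le\pi/\ell+\pi/\ell_{X_1}(\gamma).\]
By \eqref{E:modulus}, it is enough to show that $|J|\le K(1+V_C)$.

Fix a large universal $R$, and suppose $J$ contains the interval of radius $R^2$ about $\im\omega$. Let $B_\omega$ be the unit ball in upper half-space centered at height $R|Lz|$ above $z=e^{L\omega}$. In the $\omega$--plane the limit set is invariant under translation by $1$, so it is $1$--dense within distance $R^2$ of $\omega$. There the exponential map is nearly a similarity. Hence the limit set is $K/R$--dense in the visual sphere of the center of $B_\omega$, and $B_\omega$ lies in the convex hull.

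The element $\gamma$ moves points of $B_\omega$ a distance comparable to $1/R$. So $B_\omega$ lies in the Margulis tube, whose stabilizer is $\langle\gamma\rangle$, and its image in the convex core has volume at least $1/K$. Two such balls have disjoint images if their values of $\im\omega$ are at least $R^2$ apart on the circle. This bounds $|J|$ and proves \eqref{E:u}.

The gradient estimate for bounded harmonic functions now gives $u'(\zeta)=1+O(E'/y)$. By the contraction principle, for $s\ge s_0=s_0(E')$ there is a path $\zeta(s)$ with $u(\zeta(s))=is$. Along it,
\[y=s+O(E'),\qquad\dot\zeta=i+o(1),\qquad L=2\pi/s,\qquad\ell=(1+o(1))\pi/s,\]
where the errors as $s\to\infty$ depend only on $E'$.

On the cylinder, the quasi-Fuchsian and Fuchsian developing maps are $e^{L\psi_1}$ and $e^{\ell\psi_0}$, where each $\psi=\psi_j$ is univalent and commutes with $w\mapsto w+1$. The periodic function $\psi''/\psi'$ is bounded at distance one from the boundary, by Koebe's theorem. It has mean zero on horizontal circles, since their images are embedded. Its Fourier series shows that it and its derivative are $O(e^{-y})$ on the middle band. As $\psi'$ has mean $1$, the chain rule for the Schwarzian gives $\phi_{Z_\zeta}=\big(\frac12(\ell^2-L^2)+O(e^{-y})\big)dw^2$ there. By \eqref{E:VR}, after enlarging $s_0$,
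\[\frac{d}{ds}V(Z_{\zeta(s)})=\Big(\frac{3\pi^2}4+o(1)\Big)\frac1{s^2}\ge\frac7{s^2}.\]

Let $Z'=Z_{\zeta(s_0)}$, and let $s_1$ be the height of the cylinder of $Z$, which is as large as we like if $\ell_1$ is small. Integrating from $s_0$ to $s_1$ and using \eqref{E:diam}, we get $V(Z)-V(Z')\ge7/s_0-K/s_1$ and $d_1(Z,Z')\le K/s_0$. The lemma follows with $\epsilon\le1/K$ and $\eta=1/s_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:B}]
Apply Lemma~\ref{L:open} with $E=V(X_0)+1$. The function $G=V+\epsilon\,d_1(X_0,\cdot)$ is bounded below, and by that lemma no surface in $\{G\le\inf G+\eta/2\}$ has a closed geodesic shorter than $\ell_1$. This set is therefore complete, by Mumford compactness and the invariance of $d_1$ under the mapping class group. Ekeland's variational principle \cite{Ekeland} gives a point $Z$ in it with
\[G(Z')\ge G(Z)-\epsilon\,d_1(Z,Z')\]
for all $Z'$ in the set. The same holds trivially for $Z'$ outside it. Thus $dV$ has norm at most $2\epsilon$ at $Z$, and \eqref{E:bergman} and \eqref{E:VR} give $\|\phi_Z\|_\infty\le6\epsilon\le\frac14$.

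By the Ahlfors--Weill theorem \cite{AW}, the Teichm\"uller distance from $Z$ to $X_1$ is then at most $\frac12\log3$. So $d_1(Z,X_1)\le K|\chi(\Sigma)|$ by \eqref{E:bergman}. Also,
\[\epsilon\,d_1(X_0,Z)=G(Z)-V(Z)\le V_C(X_0)+1+6\pi|\chi(\Sigma)|.\qedhere\]
\end{proof}

\subsection{From metrics to triangulations}
We follow a path in $\mathcal T$ with the Delaunay triangulation of a net, replacing a point of the net only when the metric near it has changed by a definite amount. Stability comes from keeping the points away from degenerate configurations, as in \cite{BDG}.

\begin{proof}[Proof of Lemmas~\ref{L:C} and~\ref{L:net}]
Take a smooth path from $X_0$ to $X_1$ of length $D\le d_1(X_0,X_1)+1$. Its horizontal lift \cite{Tromba} is a path of hyperbolic metrics $g_t$ on $\OO$ with $|\dot g_t|\le K|\mu_t|$ pointwise, where $\mu_t$ is the harmonic tangent vector. Let $w_t(v)$ be the supremum of $|\dot g_t|$ on the unit ball about $v$. The mean value inequality in the universal cover gives
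\begin{equation}\label{E:mean}
w_t(v)\le K\int_{B(\tilde v,2)}|\mu_t|\,dA.
\end{equation}
Fix $\varepsilon$ with $20\varepsilon$ below the Margulis constant, and let $r=\varepsilon/100$. The universal constants $\eta\ll\delta\ll r$ are chosen below.

\emph{The net.} We maintain a finite set $\mathcal N\subset\OO$, initially empty, with preimage $\widetilde{\mathcal N}\subset\HH^2$, by two rules.
\begin{enumerate}
\item[(a)] Whenever a point $x$ with $\inj(x)\ge\varepsilon$ is at distance at least $2r$ from $\mathcal N$, add a point of $B(x,r)$. Choose its lift at distance at least $\delta$ from every curve of constant curvature through three points of $\widetilde{\mathcal N}\cap B(\tilde x,10r)$, and from every circle of radius $3r$ through two of them.
\item[(b)] Delete $v$ when the integral of $w_t(v)$ since its addition reaches $\eta$.
\end{enumerate}
Rule (a) has priority. During the lifetime of $v$, lengths near $v$ change by a factor of at most $e^\eta$. Hence $\widetilde{\mathcal N}$ is always $r/2$--separated, and $\inj\ge\varepsilon/2$ on $\mathcal N$. In particular $|\mathcal N|\le Kn$, and only boundedly many curves must be avoided in (a), so a suitable $\delta$ exists. By \eqref{E:mean} and separation, $\sum_{v\in\mathcal N}w_t(v)\le K\int|\mu_t|\,dA$. So there are at most $KD$ deletions, and therefore at most $K(D+n)$ additions. An \emph{event} is an addition, or a deletion together with the boundedly many additions it triggers.

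If $\eta$ is small enough, then no circle of radius at most $3r$ ever passes through four points of $\widetilde{\mathcal N}$, and no circle of radius exactly $3r$ passes through three. Indeed, such points were $\delta$--far from this position when the youngest was added, and their mutual distances have since changed by a factor of at most $e^\eta$. Separated configurations of bounded diameter form a compact set up to isometry, so a universal $\eta$ suffices.

\emph{The graph.} Call a Delaunay triangle of $\widetilde{\mathcal N}$ \emph{small} if its circumradius is less than $3r$. By the preceding paragraph, the small triangles move by an isotopy between events. By (a), their images cover $\{\inj\ge2\varepsilon\}$. Let $\Delta_t\subset\widehat\Sigma$ be the union of those components of their $1$--skeleton that contain the boundary of a small triangle meeting $\{\inj\ge3\varepsilon\}$.

Each component of $\Delta_t$ carries the fundamental group of a component of that thick part. Each complementary region is a triangle or lies in a component of the thin part. So $\Delta_t$ is admissible. The set $\{\varepsilon/4\le\inj\le4\varepsilon\}$ has bounded area in each collar or cone disk, so each thin component is near boundedly many points of $\mathcal N$. Thus every region has boundedly many sides, and every discarded component has bounded size. The construction at $t=0$, applied to a closed surface, proves Lemma~\ref{L:net}.

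An event changes boundedly many small triangles, and hence boundedly many edges of $\Delta_t$. The old and new edges are short geodesics for the same metric, so they cross boundedly often. Applying Lemma~\ref{L:linear} at each event gives
\[d(T(\Delta_0),T(\Delta_1))\le K(D+n).\]

\emph{The endpoints.} Move the vertices of $\Delta_0$ independently and uniformly in balls of a small universal radius. This is an isotopy, since the angles of small triangles are bounded below. The expected number of crossings of an edge with an arc is at most $K$ times the length of the nearby part of the arc, and each point is near boundedly many edges. So for some choice, $\Delta_0$ meets $\Gamma_0$ transversely in at most $Kn$ points. Lemma~\ref{L:linear} gives $d(T(\Gamma_0),T(\Delta_0))\le Kn$. The same argument applies to $\Gamma_1$, after an isotopy taking $g_1$ to the hyperbolic metric of $X_1$.
\end{proof}

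\section{Comparison with the pants graph}\label{S:examples}

We first find a family of curves with $O(m)$ crossings which no path in the pants graph can visit in $o(m\log m)$ moves. We then use large twists to force a visit in every period of an end-periodic homeomorphism.

\subsection{Counting paths}\label{S:count}
Consider bipartite graphs $G$ with vertex classes $A=\{a_1,\dots,a_m\}$ and $B=\{s,b_1,\dots,b_m\}$, in which $s$ is adjacent to all of $A$ and each $b_i$ has exactly seven neighbors. The number of isomorphism classes is at least
\begin{equation}\label{E:many}
\tbinom m7^m\big/(2m+1)!\ \ge\ m^{5m}K^{-m}.
\end{equation}
Plumb horizontal and vertical annuli according to $G$, and cap off every boundary component except one that runs along the annulus of $s$. The result $X_G$ has one boundary curve $c$. Since $G$ has $8m$ edges, $X_G$ has genus at most $4m$. We regard $A$ and $B$ as multicurves, which together fill $X_G$, and put $\mathcal L=A\cup B\cup\{c\}$.

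\begin{proposition}\label{P:count}
For all large $m$ there is such a $G$ with the following property. For any embedding $X_G\subset S$, a path in $\mathcal P(S)$ along which every curve of $\mathcal L$ appears has at least $\frac1Km\log m$ edges.
\end{proposition}

\begin{proof}
We count the graphs $G$ admitting such a path with at most $n$ edges. Write $X=X_G$. Allowing $2n$ edges, we may assume that the path starts at a decomposition containing $c$.

\emph{Step 1: projecting to the double of $X$.} Let $Q$ be a pants decomposition of $S$ with at most one curve removed, and realize $Q$ and $c$ by geodesics. Let $R(Q)$ be the multicurve in $DX$ obtained by doubling $Q\cap X$ and discarding parallel copies. Cutting a component $Z$ of $S-Q$ along $c$, and doubling along the cuts, gives pieces of nonpositive Euler characteristic with total $2\chi(Z)\ge-4$. So each complementary piece of $R(Q)$ has $|\chi|\le4$, and restoring the missing curve adds at most six curves to $R(Q)$.

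The path therefore gives a sequence of multicurves $R_0,\dots,R_{n'}$ in $DX$, with $n'\le24n$, along which all curves of $A\cup B$ appear. Each step adds or deletes one curve, all complementary pieces have $|\chi|\le4$, and $R_0$ is the double of a pants decomposition of $X$.

Up to homeomorphism there are at most $m^{4m}K^m$ choices for $(DX,R_0)$. Indeed, the dual graph of a pants decomposition of $X$, of genus $g\le4m$, is specified by a trivalent tree with $2g+1$ leaves and a pairing of $2g$ of them. There are at most $K^g(2g)^g$ of these.

\emph{Step 2: reducing to boundedly many moves.} Fix $R_0$. We count the possible sets $\mathcal H\subset H_1(DX;\mathbb Z/2)$ of classes of curves appearing in the sequence. For a piece $Z$, consider the mapping classes of $Z$ rel boundary that change every arc and curve by a cycle that is trivial in $H_1(Z;\mathbb Z/2)$. They form a subgroup of bounded index, which acts trivially on $H_1(DX;\mathbb Z/2)$. Fix, for each possible piece, a list of at most $K$ representatives for the orbits of curves under this subgroup.

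When a curve is added in $Z$, we can apply an element of the subgroup to the rest of the sequence without changing $\mathcal H$. So we may assume that each added curve comes from the list of its piece.

\emph{Step 3: encoding.} Each step destroys one or two pieces and creates one or two. Label each occurrence of a piece by its fate: it survives, or a specified listed curve is added in it, or a specified boundary curve is deleted. There are at most $K(m+n)$ labels, taken from a bounded alphabet.

Starting with $R_0$ and the labels of its pieces, call a step \emph{ready} if every piece that it would destroy carries its label. Perform the first ready step in some fixed ordering, read the labels of the pieces created, and repeat. The earliest unperformed step of the original sequence is always ready, every ready step belongs to that sequence, and steps on disjoint pieces commute. So this procedure performs the original steps in a possibly different order, and produces the same curves. The list of labels, in the order read, thus determines $\mathcal H$. There are at most $K^{m+n}$ such lists.

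Finally, $G$ is the mod $2$ intersection graph of a multiset of $2m+1$ elements of $\mathcal H$. Since $|\mathcal H|\le K(m+n)$, there are at most $K^{m+n}$ such multisets. Altogether at most $m^{4m}K^{m+n}$ isomorphism classes of graphs arise. Comparison with \eqref{E:many} completes the proof.
\end{proof}

\subsection{Examples of strongly irreducible homeomorphisms}
Fix $G$ as in Proposition~\ref{P:count}, and attach a pair of pants to $X_G$ to obtain a surface $\Delta$ with two boundary components. Let $S$ be the ladder surface made of a bi-infinite chain of copies of $\Delta$, and let $\rho$ be the shift. Put $C=\rho^{-1}\Delta\cup\Delta$ and $x=\rho^{-1}\Delta\cap\Delta$, and let $d_C$ be distance in the curve graph of $C$.

We use the criterion of \cite[Section 6.1]{FKLL}: if $h$ is supported in $C$ and moves $x$ a distance at least $9$ in the arc and curve graph of $C$, then $\rho h$ is strongly irreducible. In particular, $d_C(x,hx)\ge18$ suffices.

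Let $s'$ be a band sum of parallel copies of $s$ and $\rho^{-1}s$, along an arc that misses $A\cup B$ and its translates and crosses each of $c$, $x$, and $\rho^{-1}c$ once. Define multicurves
\[A'=A\cup\rho^{-1}A\cup x,\qquad B'=B\cup\rho^{-1}B\cup s'.\]
The curve $s'$ essentially crosses $c$, $\rho^{-1}c$, and every curve of $A'$. It follows that $A'\cup B'$ fills $C$.

The image of $A'\cup B'\cup c$ in $S/\rho$ lies in the $1$--skeleton of a triangulation with at most $Km$ triangles. Lift the dual graph to $\Gamma\subset S$, and let $T=T(\Gamma)$, which is fixed by $\rho$. Call a homeomorphism $g$ \emph{cheap} if $d(T,gT)\le Km$, and a multicurve $R$ cheap if all powers of $D_R$ are cheap. By Corollary~\ref{C:twist}, every multicurve contained in $A'\cup B'\cup c$ is cheap. Products of two cheap maps, and images of cheap multicurves under cheap maps, are cheap with a larger constant. We use these operations a bounded number of times.

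\begin{lemma}\label{L:h}
There is a cheap $h$, supported in $C$, with $d_C(x,hx)\ge32$.
\end{lemma}

\begin{proof}
As $M\to\infty$, the curves $D_{A'}^Ms'$ converge projectively to a lamination with support $A'$. Fix one of them, $y_0$, that crosses every curve of $B'$. Then $D_{B'}^My_0$ converges to a lamination with support $B'$. Filling is an open condition, so we obtain cheap curves $y,z$ with $d_C(y,z)\ge3$.

By the bounded geodesic image theorem \cite{MM}, for large $M$ every geodesic from $z$ to $D_y^Mz$ passes within distance one of $y$. Hence $d_C(z,D_y^Mz)\ge2d_C(y,z)-2$; compare \cite{AT}. Five iterations give two cheap curves at distance at least $34$. One of them, $y'$, is at distance at least $17$ from $x$. Take $h$ to be a large power of $D_{y'}$.
\end{proof}

For a large integer $M$, define
\[f=D_A^M\,\rho h\,D_{B\cup c}^M.\]
This map is cheap, with a constant independent of $M$. It is conjugate to $\rho hD_{B\cup c}^MD_A^M$, and the twists fix $x$, so it is strongly irreducible.

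Write $c_k=f^{-k}c$ and $\mathcal L_k=f^{-k}\mathcal L$, and let $d_v$ denote distance between projections to the annulus about a curve $v$. We use the Behrstock inequality \cite{Behrstock} in its uniform form \cite{Mangahas}. There is a universal $\beta\ge10$ such that, if a curve $b$ and a multicurve $P$ cross a curve $a$ and $d_a(P,b)>\beta$, then $P$ crosses $b$ and $d_b(P,a)\le\beta$.

\begin{lemma}\label{L:twisting}
Every curve of $\mathcal L_k$ crosses every curve of $\mathcal L_{k+1}$, and $\Theta=\min_{v\in\mathcal L}d_v(c_{-1},c_1)$ tends to infinity with $M$.
\end{lemma}

\begin{proof}
For $v\in\mathcal L$, the curve $\rho^{-1}D_A^{-M}v$ lies in $C$ and misses $x$. Hence $d_C(x,f^{-1}v)\ge31$. This gives the first claim for every $M$, including $M=0$.

We have $c_{-1}=D_A^M(\rho hc)$. As $M\to\infty$, its projection to each $a\in A$ diverges, and its projection to $c$ stays bounded. Each $b\in B$ crosses some $a\in A$, so by the Behrstock inequality its projection to $b$ also stays bounded. In the same way, $c_1=D_{B\cup c}^{-M}((\rho h)^{-1}c)$ has divergent projections to the curves of $B\cup c$ and bounded projections to those of $A$.
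\end{proof}

\subsection{Large translation length}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
Choose $M$ so that $\Theta\ge m^2$, and let $f_m=f$. Since $f$ is cheap, $\ttr(f)\le Km$.

Say that a multicurve $P$ crossing $c_k$ \emph{precedes} $k$ if $d_{c_k}(P,c_{k-1})\le\beta$, and \emph{follows} $k$ if $d_{c_k}(P,c_{k+1})\le\beta$. We need three facts.

(i) \emph{If $P$ precedes $k-1$, then $d_v(P,c_{k-1})\le\beta$ for all $v\in\mathcal L_k$, and in particular $P$ precedes $k$.} Indeed, $v$ is disjoint from or equal to $c_k$, so $d_{c_{k-1}}(P,v)\ge\Theta-\beta-2>\beta$, and the Behrstock inequality applies. The symmetric statement holds if $P$ follows $k+1$.

(ii) \emph{A pants decomposition that does not precede $k+1$ follows $k$.} Either it contains $c_{k+1}$, or the Behrstock inequality applies.

(iii) \emph{No pants decomposition follows every $k$, or precedes every $k$.} Suppose $P$ follows every $k$. By (i), a curve of $P$ crossing $c_k$, $k\ge0$, also crosses $c_0$. Only finitely many curves of $P$ cross $c_0$, so a single curve $\alpha$ follows every $k$. The curve $c_0$ precedes every $k\ge1$, by (i). Hence $d_{c_k}(c_0,\alpha)\ge\Theta-2\beta$ for all $k\ge1$. The $c_k$ are distinct, but two curves have large projection distance in only finitely many annuli \cite{MM,BBF}, all of which lie in the finite-type subsurface that they fill. The other case is symmetric.

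Now let $P=P_0,\dots,P_n=f^{-N}P$ be any path in $\mathcal P(S)$. By (i)--(iii), there is an integer $j$ such that $P$ precedes exactly the $k\ge j$. Then $P_n$ precedes exactly the $k\ge j+N$. For $j\le k<j+N$, let $t_k$ be the first index at which the path does not precede $k$. By (i), $t_k$ is nondecreasing in $k$.

For $j<k<j+N-2$, consider the subpath from index $t_{k-1}-1$ to index $t_{k+2}$. Its first vertex precedes $k-1$, and its last vertex follows $k+1$. By (i), their projections to each $v\in\mathcal L_k$ are at least $m^2-2\beta$ apart. An elementary move between two decompositions crossing $v$ changes the projection by at most $K$. So if some $v\in\mathcal L_k$ fails to appear, the subpath has at least $m^2/K$ edges. If they all appear, it has at least $\frac1Km\log m$ edges by Proposition~\ref{P:count}.

These $N-3$ subpaths have at most $3n+N$ edges in total, so
\[3n+N\ge\tfrac1K(N-3)\,m\log m.\]
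Letting $N\to\infty$ and taking the infimum over $P$ gives $\tau(f)\ge\frac1Km\log m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:no uniform}]
By Theorems~\ref{T:main} and~\ref{T:gap}, $\iVol(\overline M_{f_m})/\tau(f_m)\le K/\log m$.
\end{proof}

\end{document}
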